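\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cell structures on Gyoja's $W$-graph algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20F55, 05E10}

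\begin{abstract}
We study the conjectures of Gyoja, of Geck and Jacon, and of Hahn on the $W$-graphs of a finite Coxeter group. We prove all three for the symmetric groups, by means of a universal property of the cell modules. In general all three are false. Those of Gyoja and Hahn fail in types $B_n$ $(n\ge 6)$, $D_n$ $(n\ge 4)$, $E_6$, $E_7$, $E_8$ and $F_4$, and that of Geck and Jacon fails in types $B_n$ $(n\ge 21)$ and $D_n$ $(n\ge 17)$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the extent to which a representation of the Hecke algebra $\HH$ of a finite Coxeter group $W$ determines a $W$-graph affording it. Kazhdan and Lusztig introduced $W$-graphs in [KL] to describe their cell modules, and Gyoja proved in [Gy] that every irreducible representation of $\HH$ comes from one. For this he constructed an algebra $\Omega$ whose finite dimensional modules are the $W$-graphs, taken up to changes of basis that preserve the labels of the vertices. We work with equal parameters. As in [Gy, GJ, Ha], the edge weights are arbitrary scalars.

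\medskip
Three conjectures express the expectation that $W$-graphs are rigid. Gyoja conjectured in 1984 that $\Omega$ modulo its radical has dimension $|W|$, so that the simple $\Omega$-modules correspond to the irreducible characters of $W$. Geck and Jacon conjectured in [GJ, \S1.4] that every irreducible representation given by a $W$-graph is {\it balanced}, which is the property needed in their construction of cellular bases. Finally, Hahn's {\it $W$-graph decomposition conjecture} in [Ha] predicts a triangular decomposition of $\Omega$, and implies the other two.

\medskip
Hahn proved his conjecture in types $A_1,\ldots,A_4$, $B_3$ and $I_2(m)$. To our knowledge no other irreducible type has been decided. Geck and M\"uller checked in [GM] that the explicitly known $W$-graphs for the exceptional types are balanced. In type $A$ the closest results are those of Chmutov [Ch] and Nguyen [Ng]. They show that molecules and cells are of Kazhdan--Lusztig type for Stembridge's {\it admissible} graphs [St], which are bipartite, have nonnegative integer weights and satisfy a symmetry condition.

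\medskip
Our starting point is Ryom-Hansen's work [RH] on the blob algebra. There an ideal spanned by cells is identified with an ideal given by explicit Kazhdan--Lusztig generators, and the cell modules are then recognized, by truncation with an idempotent, through the universal property of standard modules. We carry this strategy over to $\Omega$. For the symmetric group, the generators of the cell ideals produce an $\HH$-homomorphism from a cell module to any nonzero $W$-graph. Its leading coefficient in the Hecke parameter commutes with the star operations, and this forces it to be independent of the parameter. Thus the cell modules have a universal property over $\Omega$ itself. We deduce the three conjectures in type $A$, in every rank and over $\Z$ (Theorem \ref{typeA}).

\medskip
Read backwards, the same argument produces counterexamples. A suitable square zero operator that commutes with the star operations can be used to deform a $W$-graph without changing its $\HH$-module. We show that $\Omega$ has infinitely many simple modules in types $B_n$ for $n\ge6$, $D_n$ for $n\ge4$, $E_6$, $E_7$, $E_8$ and $F_4$ (Theorems \ref{exceptional} and \ref{classical}). The smallest example has five vertices. Together with [Ha], this decides the conjectures of Gyoja and Hahn for all irreducible finite Coxeter groups except $B_4$, $B_5$, $H_3$ and $H_4$. Moreover, in types $B_n$ for $n\ge21$ and $D_n$ for $n\ge17$, we find a single irreducible representation with infinitely many $W$-graphs that are not balanced (Theorem \ref{unbalanced}).

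\medskip
The article is arranged as follows. Section 2 states the conjectures and contains two elementary lemmas. Section 3 treats type $A$. In Section 4 we explain the deformation and give explicit families in types $F_4$ and $D_4$. In the last section we construct deformations in types $B$ and $D$, by combining the type $A$ results with an estimate obtained from the Jucys--Murphy elements.

\section{Basic notation and leading coefficients}

We begin by recalling the algebra $\Omega$ and the conjectures about it.

\medskip
Let $(W,S)$ be a finite Coxeter system. Its Hecke algebra $\HH$ over $\Z[v^{\pm1}]$ has generators $T_s$, subject to the braid relations and $(T_s-v)(T_s+v^{-1})=0$. Put
$$t:=v+v^{-1},\qquad C_s:=T_s+v^{-1},$$
and let $C_w$ be the Kazhdan--Lusztig basis that extends the $C_s$. Then $C_s^2=tC_s$. Let $s\neq r$, let $m$ be the order of $sr$, and write $\Pi^s_k:=\cdots C_sC_rC_s$ for the alternating product of $k$ factors. The braid relation expresses $\Pi^s_m-\Pi^r_m$ as an integral combination of alternating products of at most $m-2$ factors. For $m=2,3,4$ it says that
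\begin{equation}\label{braid}
\Pi_2^s,\qquad \Pi_3^s-\Pi_1^s,\qquad \Pi^s_4-2\Pi^s_2,
\end{equation}
respectively, is symmetric in $s$ and $r$.

\medskip
Gyoja's algebra $\Omega=\Omega(W)$ is the ring with generators $e_s,x_s$ for $s\in S$ and relations
\begin{equation}\label{omega}
e_s^2=e_s,\qquad e_se_r=e_re_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,
\end{equation}
together with the relations which say that
$$C_s\mapsto te_s+x_s$$
respects the braid relations, identically in $v$. The normalization of [GJ, Ha] is obtained by substituting $-v^{-1}$ for $v$. For any $\Omega$-module $M$ we get an $\HH$-module $M[v^{\pm1}]$. If $M$ is a vector space over a field $k$, we put $M(v):=M\otimes_k k(v)$.

\medskip
By a {\it $W$-graph} over $k$ we mean a finite dimensional module for $k\Omega:=k\otimes\Omega$. The idempotents $1_I:=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s)$, where $I\subseteq S$, decompose such a module. A basis of $1_IM$ gives the vertices with {\it label} $I$, and the matrix entries of the $x_s$ are the edge weights. Conversely, a labelled basis determines the $e_s$, and in examples we shall give one linear map $x$ and put $x_s:=e_sx(1-e_s)$.

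\medskip
Limits, leading coefficients and $O$-estimates refer to $v\to+\infty$. Let $M$ be a real $W$-graph such that $M(v)$ is irreducible. Up to a scalar, $M(v)$ has a unique nonzero bilinear form for which the $T_s$ are self-adjoint. Its Gram matrix is proportional to $\sum_w T_w^{\rm tr}T_w$, and so it is definite for large $v$. We call $M$ {\it balanced} if the leading coefficient of the Gram matrix is invertible. This is one of the equivalent conditions of [GJ, \S1.4]. The form can then be scaled so that it converges to a positive definite form on $M$.

\medskip
We use Gyoja's existence theorem in the following version: {\it if $W$ is a Weyl group, every irreducible representation of $\HH$ over $\Q(v)$ is afforded by a balanced $W$-graph over $\Q$}. These graphs are the simple modules of Lusztig's asymptotic algebra, pulled back along his homomorphism, and they are balanced by the degree bound that defines the $\mathbf a$-function. See [Gy], [GJ, \S2.7] and [Lu, Chapters 18 and 20].

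\medskip
The three conjectures can now be stated.
\begin{itemize}
\item[(G)] The algebra $\C\Omega/\rad(\C\Omega)$ has dimension $|W|$.
\item[(GJ)] Every real $W$-graph $M$ with $M(v)$ irreducible is balanced.
\item[(H)] Let $k\subseteq\C$ be a good ring for $W$. There are orthogonal idempotents $F^\lambda\in k\Omega$, $\lambda\in\Irr W$, with sum $1$ and commuting with all $1_I$, and a partial order on $\Irr W$, such that $F^\nu k\Omega F^\lambda\ne0$ implies $\nu\ge\lambda$, and $F^\lambda k\Omega F^\lambda$ is a quotient of the algebra of $\lambda(1)\times\lambda(1)$ matrices over $k$.
\end{itemize}
The ring $\C$ is always good, and $\Z$ is good for the symmetric groups. Each of (G) and (H) implies that $\C\Omega$ has only finitely many simple modules.

\medskip
Let $M$ carry operators satisfying (\ref{omega}), and fix $s\ne r$. Write $M=M_\emptyset\oplus M_s\oplus M_r\oplus M_{sr}$, where the index lists those of $e_s,e_r$ that act as the identity. Then $x_s$ is the sum of four blocks
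$$f_s:M_\emptyset\to M_s,\quad h_s:M_\emptyset\to M_{sr},\quad a_s:M_r\to M_s,\quad g_s:M_r\to M_{sr},$$
and similarly for $x_r$. The next Lemma contains the cases that we need of the path relations of [St] and [Ha].

\begin{lemma}\label{ranktwo}
a) The braid relation for $s,r$ implies that $h_s=h_r$ and $g_rf_s=g_sf_r$. \newline
b) Assume these two equalities. For $m=2$ the braid relation holds if $a_s=a_r=0$. For $m=3$ it holds if $a_s,a_r$ are mutually inverse and $g_sa_rf_s=g_ra_sf_r$.
\end{lemma}
\begin{proof}
The block $M_\emptyset\to M_{sr}$ of $\Pi_k^s$ has degree at most $k-1$ in $t$, and for $k\ge2$ it begins with $t^{k-1}h_s+t^{k-2}g_rf_s$. Comparing the coefficients of $t^{m-1}$ and $t^{m-2}$ in the braid relation gives a).

For b), there is nothing to check on $M_{sr}$, and by symmetry we may omit $M_r$. If $m=2$, both products act on $M_s$ as $tg_r$, and $\Pi^s_2$ acts on $M_\emptyset$ as $g_rf_s+th_s$. If $m=3$, both $\Pi_3^s-\Pi^s_1$ and $\Pi_3^r-\Pi^r_1$ act on $M_s$ as $tg_sa_r+t^2g_r$, and the former acts on $M_\emptyset$ as $g_sa_rf_s+tg_rf_s+(t^2-1)h_s$. The expressions on $M_\emptyset$ are symmetric by assumption.
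\end{proof}

Since the $e_s$ commute, we have in $\Omega[v^{\pm1}]$ that
\begin{equation}\label{commutator}
[C_s,C_r]=t\,q_{sr}+[x_s,x_r],\qquad\mbox{where } q_{sr}:=[e_s,x_r]+[x_s,e_r].
\end{equation}
In terms of blocks, $q_{sr}=a_s-a_r+h_r-h_s=a_s-a_r$. Thus the $q_{sr}$ record the edges between vertices with incomparable labels, which are the edges that define the molecules of [St].

\begin{lemma}\label{leading}
Let $M,N$ be $\Omega$-modules and let $\Phi=\sum_{i\le d}v^i\Phi_i$ be a formal series of additive maps $\Phi_i:M\to N$ that commutes with all $C_s$. Then $\Phi_d$ commutes with all $e_s$ and all $q_{sr}$. The same holds for a series $\sum_{i\ge d}v^i\Phi_i$.
\end{lemma}
\begin{proof}
Take the coefficient of $v^{d+1}$, respectively $v^{d-1}$, in the equations saying that $\Phi$ commutes with $C_s$ and with $[C_s,C_r]$.
\end{proof}

\section{Cell theory in type $A$}

Throughout this section $W$ is the symmetric group $S_n$. We establish the universal property of the cell modules and derive the structure of $\Omega$ from it.

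\medskip
For a partition $\lambda$ of $n$, let $I_\lambda$ be the set of simple reflections of the Young subgroup $S_\lambda$, let $w_\lambda$ be its longest element, and put $E_\lambda:=\prod_{s\in I_\lambda}e_s$. The left cell of $w_\lambda$ defines an $\Omega$-module $\Delta_\lambda$, which has a $\Z$-basis $b_y$ indexed by the cell. The label of $b_y$ is the left descent set of $y$. We write $b_\lambda$ for $b_{w_\lambda}$. The modules $V^\lambda:=\Delta_\lambda\otimes\Q(v)$ are the irreducible representations of $\HH$.

\medskip
We need three known facts. For the first two, see [KL, \S\S4--5] and [Ge].
\begin{itemize}
\item[(A1)] The module $\HH C_{w_\lambda}$ is induced from the character $C_s\mapsto t$ of the Hecke algebra of $S_\lambda$. It maps onto $\Delta_\lambda[v^{\pm1}]$ by $C_{w_\lambda}\mapsto b_\lambda$. The kernel lies in the span of the two-sided cells of the $w_\nu$ with $\nu\rhd\lambda$, and this span is the ideal of $\HH$ generated by the $C_{w_\nu}$ with $\nu\rhd\lambda$.
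\item[(A2)] If $sr$ has order three, the block $a_r$ of $\Delta_\lambda$ is the bijection $b_y\mapsto b_{{}^*y}$ given by the star operation for $\{s,r\}$. Any two elements of the cell are joined by a sequence of star operations.
\item[(A3)] We have $E_\lambda\Delta_\lambda=\Z b_\lambda$, and $E_\lambda\Delta_\mu=0$ unless $\mu\unrhd\lambda$.
\end{itemize}
The third is Young's rule, because $E_\lambda V^\mu$ is the common $t$-eigenspace of the $C_s$ with $s\in I_\lambda$.

\begin{lemma}\label{generate}
a) The vector $b_\lambda$ generates $\Delta_\lambda$ under the operators $e_s$ and $q_{sr}$. \newline
b) The natural map $\Omega\to\prod_\lambda\End_\Z(\Delta_\lambda)$ is surjective.
\end{lemma}
\begin{proof}
We have $a_r=-q_{sr}e_s(1-e_r)$, and so a) follows from (A2). By (A3), $E_\lambda$ acts on $\Delta_\lambda$ as the diagonal matrix unit at $b_\lambda$. Multiplying it on both sides by star operations we obtain all matrix units. Hence $\Omega E_\lambda\Omega$ maps onto $\End_\Z(\Delta_\lambda)$, while it annihilates $\Delta_\mu$ unless $\mu\unrhd\lambda$. Now b) follows by descending induction on $\lambda$.
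\end{proof}

The following Proposition is the main step. No finiteness or flatness assumption is made on $M$.

\begin{Prop}\label{universal}
Let $M$ be an $\Omega$-module such that $E_\nu M=0$ for all $\nu\rhd\lambda$. Then evaluation at $b_\lambda$ is an isomorphism
$$\Hom_\Omega(\Delta_\lambda,M)\simeq E_\lambda M.$$
\end{Prop}
\begin{proof}
Injectivity follows from Lemma \ref{generate}. Let $u\in E_\lambda M$ be nonzero. Then $C_su=tu$ for $s\in I_\lambda$, so there is an $\HH$-homomorphism
$$\Phi:\HH C_{w_\lambda}\to M[v^{\pm1}],\qquad C_{w_\lambda}\mapsto u.$$
We first show that it factors through the cell module. Note that a Laurent polynomial with leading coefficient $1$ acts injectively on $M[v^{\pm1}]$.

Let $\nu\rhd\lambda$. For every $s\in I_\nu$, the image of $tC_{w_\nu}=C_sC_{w_\nu}$ lies in $e_sM[v^{\pm1}]$. It therefore lies in $E_\nu M[v^{\pm1}]=0$, and so $C_{w_\nu}$ annihilates $M[v^{\pm1}]$. On the other hand $C_{w_\lambda}u=pu$, where $p=\sum_{w\in S_\lambda}v^{2l(w)-l(w_\lambda)}$. Hence $p\,\Phi(h)=hu$ for all $h\in\HH C_{w_\lambda}$. If $h$ lies in the kernel described in (A1) then $hu=0$, and so $\Phi(h)=0$.

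\medskip
We may now write $\Phi=\sum_iv^i\Phi_i$ as a finite sum, with $\Phi_i:\Delta_\lambda\to M$. Let $\Phi_d$ be the highest or the lowest nonzero coefficient. By Lemmas \ref{leading} and \ref{generate} a) we have $\Phi_d(b_\lambda)\ne0$. But $\Phi(b_\lambda)=u$, and so $d=0$. Thus $\Phi=\Phi_0$ does not depend on $v$. Since it commutes with $te_s+x_s$, it commutes with both $e_s$ and $x_s$.
\end{proof}

Enumerate the partitions as $\lambda^1,\ldots,\lambda^\ell$ in such a way that $\lambda^i\rhd\lambda^j$ implies $i<j$. For an $\Omega$-module $M$ put $M_k:=\sum_{i\le k}\Omega E_{\lambda^i}M$. This filtration is compatible with direct sums, and $M_\ell=M$ because $E_{(1^n)}=1$.

\begin{Cor}\label{filtration}
For $\lambda=\lambda^k$ we have $M_k/M_{k-1}\simeq\Delta_\lambda\otimes U$, where $U:=E_\lambda(M/M_{k-1})$ and $\Omega$ acts on the first factor.
\end{Cor}
\begin{proof}
Applying the Proposition to $M/M_{k-1}$ we get a surjection from $\Delta_\lambda\otimes U$ to $M_k/M_{k-1}$. By Lemma \ref{generate} b) its kernel has the form $\Delta_\lambda\otimes U'$. The map is the identity on $b_\lambda\otimes U$, so $U'=0$.
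\end{proof}

This brings us to the first main result.

\begin{theorem}\label{typeA}
Let $W=S_n$. The kernel $\mathfrak n$ of the surjection $\Omega\to\prod_\lambda\End_\Z(\Delta_\lambda)$ is nilpotent. There are orthogonal idempotents $F^\lambda\in\Omega$ with sum $1$, commuting with all $1_I$, such that
$$F^\lambda\Omega F^\lambda\simeq\End_\Z(\Delta_\lambda),\qquad F^\nu\Omega F^\lambda=0\ \mbox{ unless }\nu\unrhd\lambda.$$
The conjectures (G), (GJ) and (H) hold for $S_n$.
\end{theorem}
\begin{proof}
By Corollary \ref{filtration} we have $\mathfrak nM_k\subseteq M_{k-1}$ for every $M$. Taking $M=\Omega$ gives $\mathfrak n^\ell=0$. For each $I$, the projections on the spaces $1_I\Delta_\lambda$ form a complete set of orthogonal idempotents of $1_I(\Omega/\mathfrak n)1_I$. Lift them to a complete orthogonal set in $1_I\Omega1_I$, and let $F^\lambda$ be the sum over $I$ of the lifts belonging to $\lambda$. Then $F^\lambda$ commutes with the $1_I$, and it acts on $\Delta_\mu$ as $\delta_{\lambda\mu}$.

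Fix $\lambda$ and choose the enumeration so that the partitions preceding $\lambda=\lambda^k$ are exactly those that strictly dominate it. Put $M:=\Omega F^\lambda$. The idempotent $F^\lambda$ annihilates all layers of the filtration except the $k$'th, so it annihilates $M_{k-1}$ and $M/M_k$. As $M$ is generated by $F^\lambda M$, we get $M=M_k$. Hence $F^\nu M=0$ unless $\nu\unrhd\lambda$. Moreover $F^\lambda\mathfrak nF^\lambda\subseteq F^\lambda M_{k-1}=0$, which gives the claimed isomorphism.

Extension of scalars now proves (H), and also (G) since $\sum_\lambda(\dim V^\lambda)^2=n!$. Finally, a real $W$-graph affording $V^\lambda$ is simple, and so it is isomorphic to $\Delta_\lambda\otimes\mathbb R$. One such graph is balanced by the existence theorem, hence all are.
\end{proof}

\section{Deformations of $W$-graphs}

We now return to arbitrary $W$. The proof of Proposition \ref{universal} worked because an operator commuting with the $e_s$ and the $q_{sr}$ is determined by its value at one vertex. In this section we exploit the failure of this outside type $A$.

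\medskip
Let $M$ be a $W$-graph. We call $Y\in\End(M)$ a {\it twisting operator} if, for all $s,r\in S$,
\begin{equation}\label{twist}
[e_s,Y]=[q_{sr},Y]=0,\qquad Y^2=0,\qquad Yx_sY=0.
\end{equation}

\begin{lemma}\label{deform}
Let $Y$ be a twisting operator. The operators $e'_s:=e_s+[x_s,Y]$ and $x'_s:=x_s$ define a $W$-graph $M^Y$ on the space $M$, and $1+tY$ is an isomorphism of $\HH$-modules $M^Y[v^{\pm1}]\to M[v^{\pm1}]$.
\end{lemma}
\begin{proof}
The operator $P:=1+tY$ has inverse $1-tY$, and by (\ref{twist}) we have $P^{-1}C_sP=te_s'+x_s$. So the braid relations hold. As $[x_s,Y]$ annihilates $e_sM$ and has image in $e_sM$, we see that $e'_s$ is an idempotent with image $e_sM$. Hence $e'_sx_s=x_s$ and $x_se_s'=0$.

It remains to show that the $e'_s$ commute. Conjugating (\ref{commutator}) by $P$ and taking the coefficient of $t^2$ we find that
$$[e'_s,e'_r]=-Y[x_s,x_r]Y.$$
In terms of blocks we have $x_sx_r=(a_s+g_s)(f_r+a_r)$. Now $Y$ preserves the block decomposition and commutes with $q_{sr}=a_s-a_r$, hence with $a_s$ and $a_r$. Moreover, every block of $x_s$ or $x_r$ vanishes when it is multiplied by $Y$ on both sides. Therefore $Yx_sx_rY=Yg_sf_rY$. This is symmetric in $s$ and $r$ by Lemma \ref{ranktwo} a).
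\end{proof}

Scalar multiples of twisting operators are twisting operators. The next Lemma lets us analyze the resulting families.

\begin{lemma}\label{compare}
Let $M=\bigoplus_iM^{(i)}$ be a direct sum of complex $W$-graphs such that the $M^{(i)}(v)$ are irreducible and pairwise nonisomorphic. Let $Y$ be a twisting operator. \newline
a) Every submodule of $M^Y$ is a sum of some of the $M^{(i)}$, and is stable under $Y$. \newline
b) An isomorphism $g:M^{zY}\to M^{z'Y}$ is a scalar on each $M^{(i)}$ and satisfies $z'Yg=zgY$.
\end{lemma}
\begin{proof}
If $L$ is a submodule then $(1+tY)L(v)=L'(v)$, where $L'$ is a sum of some of the $M^{(i)}$. Thus $u+tYu\in L'(v)$ for $u\in L$, and so both $u$ and $Yu$ belong to $L'$. Comparing dimensions gives $L=L'$, and a) follows.

For b), the map $h:=(1+tz'Y)g(1-tzY)$ is an automorphism of $M(v)$, and so it is a scalar on each $M^{(i)}(v)$. Both $h$ and $h^{-1}$ are polynomial in $t$, so these scalars are constants. Putting $t=0$ gives $h=g$, that is $(1+tz'Y)g=g(1+tzY)$.
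\end{proof}

In small rank the deformed graphs can be written down. We verify the following two families directly, without using Lemma \ref{deform}. Note that a submodule is the sum of its intersections with the spaces $1_IM$, and that it is stable under $1_Jx1_I$ whenever $J\not\subseteq I$.

\begin{example}\label{F4}
Let $W$ be of type $F_4$, with nodes $1,2,3,4$ and $m_{23}=4$. Take vertices $y_1,y_2,y_3$ with labels $\{2\}$, $\{1,3\}$, $\{1,2,4\}$, and two vertices $u_1,u_2$ with label $\{1,2\}$. For $z\in\C$ put
$$\begin{array}{lll}
xy_1=y_2-zy_3+u_1,&\quad xy_2=y_1+y_3+u_2,&\quad xy_3=y_2,\\
xu_1=zy_2-y_3,&\quad xu_2=zy_3.&
\end{array}$$
We apply Lemma \ref{ranktwo} b), where $h_s=h_r$ is automatic. For $(s,r)=(1,2)$ and $(3,4)$, the spaces $M_s,M_r$ are lines joined with weight $1$ in both directions, and one of $M_\emptyset,M_{sr}$ is zero. For $(s,r)=(1,3)$, $(2,4)$ and $(1,4)$ we have $M_r=0$, and $g_rf_s$ equals $z-z$, $-z+z$ and $1-1$, respectively. Finally, the image of $C_3$ is spanned by $y_2$ and $C_3C_2y_2=2y_2$. Hence $C_3C_2C_3=2C_3$, which implies the last relation in (\ref{braid}). So we have a $W$-graph.

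Let $z\ne0$. Every nonzero combination of $u_1,u_2$ has an edge to $y_2$ or $y_3$, and each $y_i$ generates the whole module. So the module is simple. The cycle $y_1\to y_3\to y_2\to y_1$ has weight $-z$, and therefore different values of $z$ give nonisomorphic modules.
\end{example}

\begin{example}\label{D4}
Let $W$ be of type $D_4$, with central node $0$ and end nodes $1,2,3$. Take vertices $u_1,u_2$ with label $\{0\}$, vertices $u_1',u_2'$ with label $\{1,2,3\}$, three vertices $y_i$ with labels $\{0,i\}$, and three vertices $y_{ij}=y_{ji}$ with labels $\{i,j\}$. Write $y:=y_1+y_2+y_3$ and $y':=y_{12}+y_{13}+y_{23}$. For $\{i,j,k\}=\{1,2,3\}$ put
$$\begin{array}{ll}
xu_1=u_1'-zy,&\qquad xu_2=u_2'+(2-2z^2)y-zy',\\
xu_1'=u_1,&\qquad xu_2'=u_2-2zu_1+zy,\\
xy_i=u_1'+y_{ij}+y_{ik},&\qquad xy_{ij}=u_2'-u_1+y_i+y_j.
\end{array}$$
By symmetry there are only two pairs to check. For $(1,2)$ we have $a_1=a_2=0$. The symmetry that interchanges the nodes $1$ and $2$ fixes $M_\emptyset$ and $M_{12}$ pointwise, so $g_1f_2=g_2f_1$. For $(0,1)$ the maps
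$$\begin{array}{llll}
a_1:&u_1\mapsto u_1',&u_2\mapsto u_2'-z(y_{12}+y_{13}),&y_j\mapsto u_1'+y_{1j},\\
a_0:&u_1'\mapsto u_1,&u_2'\mapsto u_2-2zu_1+z(y_2+y_3),&y_{1j}\mapsto y_j-u_1,
\end{array}$$
where $j=2,3$, are mutually inverse. The spaces $M_\emptyset$ and $M_{01}$ are spanned by $y_{23}$ and $y_1$, and we find that
$$g_1f_0=z=g_0f_1,\qquad g_0a_1f_0=2=(2-2z^2)+2z^2=g_1a_0f_1.$$
So we have a $W$-graph.

Let $z\ne0$. Any $y_i$ or $y_{ij}$ generates the whole module. A nonzero combination of $u_1',u_2'$ has an edge to a nonzero combination of $u_1,u_2$, and the latter has an edge to $y_1$ or $y_{12}$. So the module is simple. The cycle $y_{12}\to u_2'\to y_1\to y_{12}$ shows that $z$ is an invariant of it.
\end{example}

\begin{theorem}\label{exceptional}
If $W$ has a standard parabolic subgroup of type $D_4$ or $F_4$, then $\C\Omega$ has infinitely many nonisomorphic finite dimensional simple modules. In particular, (G) and (H) fail in types $D_n$ for $n\ge4$, $E_6$, $E_7$, $E_8$ and $F_4$.
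\end{theorem}
\begin{proof}
Let $W_J$ be the subgroup, and let $M$ be one of the above graphs, with $z$ a nonzero integer. Howlett and Yin prove in [HY] that the $\HH$-module induced from $M[v^{\pm1}]$ has a $W$-graph basis containing the vectors $1\otimes y$, for $y$ a vertex of $M$. Thus $M$ is an $\Omega(W_J)$-submodule of a $W$-graph. Being simple, it is a composition factor of the restriction of a finite dimensional simple $\C\Omega$-module. Each such restriction has finitely many composition factors, whereas there are infinitely many $M$.
\end{proof}

\section{Types $B$ and $D$}

In this last section we construct twisting operators for the classical types. They arise as limits of endomorphisms for the type $A$ subalgebra which almost commute with the remaining generator.

\medskip
Put $b:=1$ if $W$ is of type $B_n$ and $b:=0$ if $W$ is of type $D_n$, and let $Q:=v^b$. Let $\widetilde\HH$ be the Hecke algebra of type $B_n$ on generators $T_0,T_1,\ldots,T_{n-1}$, where $(T_0-Q)(T_0+Q^{-1})=0$ and $T_1,\ldots,T_{n-1}$ generate $\HH(S_n)$. In type $B$ we have $\HH=\widetilde\HH$. In type $D$, the algebra $\HH$ is generated by $\HH(S_n)$ and $T_*:=T_0T_1T_0$. Let $\eps$ be the idempotent defined by
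\begin{equation}\label{eps}
T_0^{\pm1}=Q^{\pm1}-(Q+Q^{-1})\eps.
\end{equation}

\medskip
We recall some facts about Hoefsmit's representations, see [GP, Chapter 10] and [Ra]. The irreducible representations $V^{\alpha,\beta}$ of $\widetilde\HH$ over $\Q(v)$ are indexed by the bipartitions of $n$. For $\alpha\ne\beta$ they are absolutely irreducible over $\HH$, and in type $D$ the only isomorphisms among these are $V^{\alpha,\beta}\simeq V^{\beta,\alpha}$. The multiplicity of $V^\gamma$ in the restriction of $V^{\alpha,\beta}$ to $\HH(S_n)$ is the Littlewood--Richardson number $c^\gamma_{\alpha\beta}$. On $V^{\gamma,\emptyset}$ we have $\eps=0$.

For a skew shape $\theta$ put $[\theta]_\pm:=\sum_{(i,j)\in\theta}v^{\pm2(j-i)}$. Let $D_k:=T_{k-1}\cdots T_1$ and $D_k^*:=T_1\cdots T_{k-1}$ for $1\le k\le n$. The eigenvalues of the Jucys--Murphy elements give
\begin{equation}\label{JM}
\begin{aligned}
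\sum_k(D_kD_k^*)^{\pm1}&=[\gamma]_\pm&&\mbox{on }V^\gamma,\\
\sum_k(D_kT_0D_k^*)^{\pm1}&=Q^{\pm1}[\alpha]_\pm-Q^{\mp1}[\beta]_\pm&&\mbox{on }V^{\alpha,\beta}.
\end{aligned}
\end{equation}

\medskip
Below, $M$ is a direct sum of balanced rational $W$-graphs, each affording some $V^{\alpha,\beta}$ with $\alpha\ne\beta$. We regard $M(v)$ as an $\widetilde\HH$-module, and we scale the invariant form on each summand so that it converges to a positive definite form. By uniqueness of the forms, $T_0$ is self-adjoint also in type $D$. Fix a partition $\gamma$ of $n$, and let $\pi$ be the projection on the $V^\gamma$-isotypic component for $\HH(S_n)$. For large $v$ both $\eps$ and $\pi$ are orthogonal projections. Their matrix entries are therefore bounded rational functions, and have limits $\overline\eps$ and $\overline\pi$.

\begin{lemma}\label{estimate}
Suppose that $M(v)\simeq V^{\alpha,\beta}$ and $c^\gamma_{\alpha\beta}\ne0$, and put
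$$R_\pm:=\frac{Q^{\pm1}[\gamma/\alpha]_\pm+Q^{\mp1}[\beta]_\pm}{Q+Q^{-1}}.$$
Then
$$\tr(\eps\pi)=O\Big(\sum_{(i,j)}\min\big(v^{2-2j}R_+,\ v^{2-2i}R_-\big)\Big),$$
where $(i,j)$ runs over the removable nodes of $\gamma$.
\end{lemma}
\begin{proof}
From (\ref{eps}) and (\ref{JM}) we get that
\begin{equation}\label{average}
\sum_kD_k(\pi\eps\pi)D_k^*=R_+\pi,\qquad\sum_k(D_k^*)^{-1}(\pi\eps\pi)D_k^{-1}=R_-\pi.
\end{equation}
Let $\HH'$ be the subalgebra generated by $T_2,\ldots,T_{n-1}$, and let $\pi'_\mu$ be its primitive central idempotents. The restriction of $V^\gamma$ to $\HH'$ is the sum of the $V^\mu$ with $\mu$ obtained by removing a node of $\gamma$. Write $\pi M(v)=V^\gamma\otimes U$. Since $\eps$ commutes with $\HH'$ we have
$$\pi\eps\pi=\sum_\mu\pi'_\mu\otimes\eps_\mu,\qquad\eps_\mu\in\End(U).$$
Here $\dim V^\mu\cdot\tr\eps_\mu$ is the trace of the product of the orthogonal projections $\eps$ and $\pi\pi'_\mu$. So $\tr\eps_\mu\ge0$ for large $v$.

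The Schur relations say that $\sum_{w\in S_n}T_wAT_{w^{-1}}=c_\gamma\tr(A)$ for $A\in\End(V^\gamma)$. The Schur element is
$$c_\gamma=\prod_{(i,j)\in\gamma}v^{j-i}\,\frac{v^{h_{ij}}-v^{-h_{ij}}}{v-v^{-1}},$$
where the $h_{ij}$ are the hook lengths, see [GP, Chapters 7 and 10]. Take $A=\pi'_\mu A\pi'_\mu$ of trace one, and sum first over the Coxeter group of $\HH'$. This gives $c_\mu\pi'_\mu$. The $D_k$ correspond to the minimal coset representatives, and so on $V^\gamma$ we obtain
$$\sum_kD_k\pi'_\mu D_k^*=c_\gamma/c_\mu,\qquad\sum_k(D_k^*)^{-1}\pi'_\mu D_k^{-1}=\overline{c_\gamma}/\overline{c_\mu}.$$
The second formula follows from the first by the bar involution, which sends $v$ to $v^{-1}$ and $T_k$ to $T_k^{-1}$, and fixes the central idempotents. Substituting in (\ref{average}) and taking traces on $U$, we find that
$$\sum_\mu\frac{c_\gamma}{c_\mu}\tr\eps_\mu=R_+\dim U,\qquad\sum_\mu\frac{\overline{c_\gamma}}{\overline{c_\mu}}\tr\eps_\mu=R_-\dim U.$$
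The leading terms of $c_\gamma$ and $\overline{c_\gamma}$ are $\prod_{(i,j)\in\gamma}v^{2j-2}$ and $\prod_{(i,j)\in\gamma}v^{2i-2}$. So if $\gamma/\mu=(i,j)$, the two quotients have leading terms $v^{2j-2}$ and $v^{2i-2}$. All summands are nonnegative, and hence $\tr\eps_\mu$ is both $O(v^{2-2j}R_+)$ and $O(v^{2-2i}R_-)$.
\end{proof}

\begin{lemma}\label{construct}
Assume that $\tr(\eps\pi)=O(v^{-2-2b})$. Let $N\subseteq M$ be an $\Omega(S_n)$-submodule such that $V^\gamma$ occurs in both $N(v)$ and $M(v)/N(v)$. Then there is a nonzero twisting operator $Y$ on the $W$-graph $M$ such that
$$\im Y\subseteq N\subseteq\ker Y,\qquad Y=\overline\pi\,Y\,\overline\pi.$$
\end{lemma}
\begin{proof}
Choose a nonzero composite of $\HH(S_n)$-homomorphisms
$$Z:M(v)\to M(v)/N(v)\to V^\gamma\to N(v)\subseteq M(v),$$
and scale it so that it has a nonzero limit $Y$. As $Z=\pi Z\pi$, both displayed properties of $Y$ hold. They give $Y^2=0$, and $Yx_sY=0$ for the simple reflections $s$ of $S_n$. By Lemma \ref{leading}, $Y$ commutes with $e_s$ and $q_{sr}$ for $s,r$ in $S_n$. We must still consider the remaining generator of $W$.

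The squared Hilbert--Schmidt norm of $\eps\pi$, and of its adjoint $\pi\eps$, is $\tr(\eps\pi)$. Since the form has a positive definite limit, we get that
\begin{equation}\label{small}
\eps Z=O(v^{-1-b}),\qquad Z\eps=O(v^{-1-b}).
\end{equation}

\medskip\noindent
{\bf Type $B$}: Here $C_0=t(1-\eps)$, so $e_0=1-\overline\eps$. Hence $e_0Y=Y=Ye_0$ and $Yx_0Y=Yx_0e_0Y=0$. By (\ref{small}) we have $[C_0,Z]=O(v^{-1})$, and so for $r\ge1$
$$[[C_0,C_r],Z]=[[C_0,Z],C_r]=O(1).$$
Dividing by $v$ and passing to the limit gives $[q_{0r},Y]=0$.

\medskip\noindent
{\bf Type $D$}: Here $T_0=1-2\eps$ converges to an involution $\sigma$, and $\sigma Y=Y=Y\sigma$ by (\ref{small}). Conjugation by $T_0$ sends $C_1$ to $C_*$ and fixes $C_r$ for $r\ge2$. In the limit we get $e_*=\sigma e_1\sigma$, and $q_{*r}=\sigma q_{1r}\sigma$ for $r\ge2$. Also $q_{1*}=0$, since $C_1$ and $C_*$ commute. So $Y$ commutes with all these operators, and $e_*Y=e_1Y=Ye_1=Ye_*$. Using this and (\ref{omega}), we find that
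$$0=Yq_{1*}Y=Y(e_1x_*-x_*e_1+x_1e_*-e_*x_1)Y=Yx_*Y-Yx_1Y.$$
Hence $Yx_*Y=0$, which completes the proof.
\end{proof}

We first apply this to a sum of two representations.

\begin{theorem}\label{classical}
Let $W$ be of type $B_n$ with $n\ge6$, or of type $D_n$ with $n\ge4$. Then there are infinitely many nonisomorphic simple $W$-graphs over $\C$, all affording the same reducible representation of $\HH$. In particular, (G) and (H) fail.
\end{theorem}
\begin{proof}
Let $\gamma:=(n-2-2b,2^{1+b})$, and let $\alpha$ be obtained from $\gamma$ by removing the node $(2+b,2)$. Take $M=M'\oplus M''$, where $M'$ affords $V^{\alpha,(1)}$ and $M''$ affords $V^{\gamma,\emptyset}$. For $M'$ we have $R_+=O(v^{-2b})$, and every removable node of $\gamma$ has $j\ge2$. On $M''(v)$ we have $\eps=0$. So Lemma \ref{estimate} gives $\tr(\eps\pi)=O(v^{-2-2b})$.

Consider the filtration of Corollary \ref{filtration} for the restriction of $M$ to $S_n$, and let $\gamma=\lambda^k$. By Pieri's rule we have $M_k/M_{k-1}=\Delta_\gamma\otimes(U'\oplus U'')$, where $U'$ and $U''$ are lines coming from $M'$ and $M''$. Let $U$ be a third line in $U'\oplus U''$, and let $N\subseteq M_k$ be the preimage of $\Delta_\gamma\otimes U$. Let $Y$ be given by Lemma \ref{construct}.

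\medskip
We claim that $Y$ preserves neither $M'$ nor $M''$. Suppose that $YM'\subseteq M'$. Then $YM'\subseteq M'\cap N\subseteq M_{k-1}$. But $\overline\pi$ annihilates $M_{k-1}$ and $Y=\overline\pi Y$, so $YM'=0$. Thus $Y$ annihilates $M'+N$, which contains $M_k$ and hence the image of $\overline\pi$. This gives $Y=Y\overline\pi=0$, a contradiction. The argument for $M''$ is the same.

By Lemma \ref{compare} a), the module $M^{zY}\otimes\C$ is therefore simple for $z\ne0$. Suppose that $M^{zY}$ and $M^{z'Y}$ are isomorphic, and let $g',g''$ be the two scalars of Lemma \ref{compare} b). Both off-diagonal blocks of $Y$ are nonzero, so $z'g'=zg''$ and $z'g''=zg'$. Hence $z'=\pm z$, and we obtain infinitely many modules.
\end{proof}

In order to deform an irreducible representation we need a Littlewood--Richardson number greater than one.

\begin{theorem}\label{unbalanced}
Let $W$ be of type $B_n$ with $n\ge21$, or of type $D_n$ with $n\ge17$. Put
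$$\alpha:=(n-13-4b,\,4^{1+b},3,2,1),\qquad\beta:=(2,1).$$
Then the irreducible representation $V^{\alpha,\beta}$ is afforded by infinitely many nonisomorphic $W$-graphs over $\Q$ that are not balanced. In particular, (GJ) fails.
\end{theorem}
\begin{proof}
Let $M$ be a balanced $W$-graph affording $V^{\alpha,\beta}$, and put
$$\gamma:=(n-13-4b,\,4^{2+b},3,2).$$
Then $\gamma/\alpha$ consists of the nodes $(3+b,4)$, $(4+b,3)$ and $(5+b,2)$. They lie in different rows and columns, so $c^\gamma_{\alpha\beta}=2$. Their contents $j-i$ are $1-b$, $-1-b$ and $-3-b$, while those of $\beta$ are $0$ and $\pm1$. Therefore
$$R_+=O(v^{2-2b}),\qquad R_-=O(v^6).$$
Every removable node of $\gamma$ other than $(5+b,2)$ has $j\ge3$, and for it we get $v^{2-2j}R_+=O(v^{-2-2b})$. For the node $(5+b,2)$ we get $v^{2-2i}R_-=O(v^{-2-2b})$. So $\tr(\eps\pi)=O(v^{-2-2b})$ by Lemma \ref{estimate}.

By Theorem \ref{typeA}, a composition series of $M$ over $\Q\Omega(S_n)$ has two factors $\Delta_\gamma\otimes\Q$. Choose a term $N$ of the series that separates them. Lemma \ref{construct} then gives a twisting operator $Y\ne0$. The graphs $M^{zY}$, $z\in\Q$, afford $V^{\alpha,\beta}$ by Lemma \ref{deform}, and they are pairwise nonisomorphic by Lemma \ref{compare} b).

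\medskip
Let $G$ be the Gram matrix of $M(v)$, with positive definite limit $\overline G$. The Gram matrix of $M^{zY}(v)$ is $(1+tzY)^{\rm tr}\,G\,(1+tzY)$. For $z\ne0$ its leading coefficient is $z^2\,Y^{\rm tr}\,\overline G\,Y$, because this matrix is nonzero. It is singular since $Y^2=0$, and so $M^{zY}$ is not balanced.
\end{proof}

\begin{remark}
We have not decided (G) and (H) in types $B_4$, $B_5$, $H_3$ and $H_4$. Nor have we determined all the groups for which (GJ) fails, and we do not claim that the bounds in Theorem \ref{unbalanced} are sharp. The counterexamples use the freedom in the edge weights that the three conjectures allow, and they make no assertion about admissible graphs.
\end{remark}

\end{document}
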